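\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}
\usepackage{geometry}
\usepackage{hyperref}

\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\fg}{\mathfrak{g}_3}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RH}{\mathbb{H}^4}
\newcommand{\CH}{\mathbb{CH}^2}
\DeclareMathOperator{\cof}{cof}

\title{\boldmath\textbf{$G3$-homogeneous gravitational instantons\\ with a cosmological constant}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify the Riemannian self-dual Einstein four-metrics with non-zero cosmological constant that admit a Bianchi isometry group with three-dimensional orbits. The equations are integrated for every Bianchi type, with no diagonal ansatz. We then find all complete solutions of types I--VIII, type IX being known from Hitchin's work. Complete non-symmetric metrics exist for types IV and VII$_h$, and for type VI$_{h\neq1}$ exactly when $h>3$. Type VIII carries an infinite sequence of one-parameter families of complete triaxial metrics.
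\end{abstract}

\section{Introduction}

Many of the explicitly known gravitational instantons combine self-duality with a foliation by homogeneous three-spaces. In vacuum, the solutions of this kind were classified by Bourliot, Estes, Petropoulos and Spindel \cite{BEPS} (see also \cite{PPS,Valent11}). They are organized by the homomorphisms from the Bianchi algebra $\fg$ to $\so(3)$. They exist only for the unimodular groups and for type III, and most of them are singular.\\

With a cosmological constant $\Lambda$, self-duality is imposed on the Weyl tensor. Type IX is then understood through the work of Pedersen \cite{Pedersen}, Tod \cite{Tod} and Hitchin \cite{Hitchin}. Hitchin solved the equations in theta functions (see also \cite{BK}) and listed the complete metrics. Type II was treated by Cort\'es, Saha and Murcia \cite{CS,CM}, metrics with a fourth Killing field by Apostolov and Gauduchon \cite{AG}, and diagonal metrics of types II, III and V by Valent \cite{Valent10}. Several general local results bear on the other types. Self-dual Bianchi conformal structures were studied by Maszczyk \cite{Maszczyk}. Type VIII metrics are real slices of complex type IX metrics \cite{DT}. Solutions with two commuting Killing fields, which include those of types I--VII, are governed by the linear partial differential equation of Calderbank and Pedersen \cite{CP}. Recent global work includes a classification of conformally ALE toric solutions \cite{ALR} and the construction by Li and Liu of circle-invariant solutions with cusps \cite{LL}.\\

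Two questions were left open in \cite{BEPS}. Can the classification be extended to $\Lambda\neq0$, where the equations appear to be of second order? For which Bianchi types does $\Lambda$ remove the singularities? The results just quoted answer the second question only in special cases. The purpose of this note is to answer both for all types.\\

Our starting point is the known description of self-dual Einstein metrics by an $\so(3)$ connection \cite{Samuel,CJD}. In vacuum this connection is a constant homomorphism $\fg\to\so(3)$. For $\Lambda\ne0$ it is a linear map whose failure to be a homomorphism has rank three, and it obeys a first-order flow without constraints. For types I--VII the flow reduces to one linear ordinary differential equation. For types VIII and IX its trajectories are the level curves of two elliptic integrals. Types I and V give only hyperbolic space. Every other type, including IV, VI$_h$ and VII$_h$, has solutions for both signs of $\Lambda$.\\

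The main result is global. \emph{Let $(\mathcal M,g)$ be a complete, simply connected, self-dual Einstein four-manifold with $\Lambda\neq0$. Suppose that it has a three-dimensional algebra $\fg\not\cong\so(3)$ of Killing fields which are linearly independent at some point. Then $\Lambda<0$ and, up to scale, the possibilities are exactly the following:}
\begin{itemize}
\item \textbf{types I, V}: real hyperbolic space $\RH$;
\item \textbf{type II}: the complex hyperbolic plane $\CH$ and the two metrics (\ref{II}) with $b=1$;
\item \textbf{type III}: the metrics (\ref{III}) with $-1\le b<1$;
\item \textbf{types IV, VII$_{h\ge0}$}: a one-parameter family of metrics (\ref{solv}) for each group, and also $\RH$ for type VII$_h$;
\item \textbf{type VI$_{h\neq1}$}: none for $0\le h<3$, only $\CH$ for $h=3$, and a one-parameter family of metrics (\ref{solv}) for each $h>3$;
\item \textbf{type VIII}: the metrics (\ref{III}) with $-1\le b<1$, $b\neq0$, and triaxial metrics $g_{N,q}$ labelled by an integer $N\ge1$ and a real number $0<q\le1$.
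\end{itemize}
The first three entries are known metrics; (\ref{II}) and (\ref{III}) belong to the Taub--NUT--AdS family \cite{PP,CEJM}. The type VII$_0$ metrics with a real-hyperbolic end are explicit examples of the kind of geometry constructed in \cite{LL}. To our knowledge the exhaustive list, the complete families of types IV, VI$_{h>3}$ and VII$_{h>0}$, and the families $g_{N,q}$ are new. In these families only $g_{2,1}$ is a symmetric space.\\

Section \ref{not} fixes the conventions. The flow is derived in Sec.~\ref{sd} and integrated in Sec.~\ref{loc}. Section \ref{glob} contains the proof of the above list. After the conclusion, an appendix collects the complete metrics with their parameter ranges.

\section{Notations and preliminary remarks}\label{not}

Let $X_\alpha$ be a basis of $\fg$. Let $\gamma(t)$ be a unit-speed geodesic orthogonal to the $X_\alpha$ at a point where they are independent. It stays orthogonal to them, and as long as they remain independent the metric is locally
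\be\label{met}
g=dt^2+\delta_{ij}\theta^i\theta^j,\qquad \theta^i=\theta^i_\alpha(t)\,\sigma^\alpha,\qquad
d\sigma^\alpha=\tfrac12c^\alpha_{\ \beta\gamma}\,\sigma^\beta\wedge\sigma^\gamma .
\ee
Here the $\sigma^\alpha$ are invariant forms on the simply connected group $G3$. The matrix $\theta^T\theta$ is the Gram matrix $g(X_\alpha,X_\beta)$ at $\gamma(t)$.

The algebras of types I--VII have a two-dimensional abelian ideal. If $\sigma^3$ annihilates this ideal, then
\be\label{Mdef}
d\sigma^a=M^a_{\ b}\,\sigma^3\wedge\sigma^b\quad(a,b=1,2),\qquad d\sigma^3=0 .
\ee
A change of basis brings $M$ to the form $h\mathbf 1$, with $h=0$ for type I and $h=1$ for type V, or else to the form
\be\label{Mcan}
M=h\mathbf 1+M_0,\qquad M_0=\begin{pmatrix}0&1\\ \mu&0\end{pmatrix},
\ee
with the values of table \ref{types}. The parameter $h$ is that of \cite{BEPS}. We write $\delta=\det M$, so that $\delta=h^2-\mu$ in the case (\ref{Mcan}). For types VIII and IX we have $d\sigma^\alpha=\frac12n^{\alpha\beta}\epsilon_{\beta\gamma\delta}\sigma^\gamma\wedge\sigma^\delta$, with $n$ symmetric and invertible.

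\begin{table}[h]
\caption{The solvable types other than I and V, and the functions attached to them}\label{types}
\begin{center}
\begin{tabular}{|c|c|c|c|c|c|c|}\hline
Type&$\mu$&$h$&$S(s)$&$C(s)$&$p(s)$&$J$\\ \hline
VI$_h$ (III $=$ VI$_1$)&$1$&$\ge0$&$\sin s$&$\cos s$&$2\cot2s$&$(0,\pi/2)$\\
II&$0$&$0$&$s$&$1$&$1/s$&$(0,\infty)$\\
IV&$0$&$1$&$s$&$1$&$1/s$&$(0,\infty)$\\
VII$_h$&$-1$&$\ge0$&$\sinh s$&$\cosh s$&$2\coth2s$&$(0,\infty)$\\ \hline
\end{tabular}
\end{center}
\end{table}

The two-forms
\be
\Sigma^i=dt\wedge\theta^i+\tfrac12\epsilon^{ijk}\theta^j\wedge\theta^k
\ee
span one eigenbundle of the Hodge star. Changing $\theta$ to $-\theta$ gives the other, so we may assume that it is on the span of the $\Sigma^i$ that the Weyl tensor vanishes. The Levi-Civita connection induces on this bundle the unique connection $A^i$ with $d\Sigma^i+\epsilon^{ijk}A^j\wedge\Sigma^k=0$. By the decomposition of the curvature tensor \cite{AHS}, this half of the Weyl tensor vanishes and $\mathrm{Ric}=\Lambda g$ if and only if
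\be\label{FS}
dA^i+\tfrac12\epsilon^{ijk}A^j\wedge A^k=\kappa\,\Sigma^i,\qquad \kappa=-\Lambda/3 .
\ee
When $\kappa\ne0$, any connection satisfying (\ref{FS}) is the induced one, by the Bianchi identity. Hence (\ref{FS}) is the only equation to solve \cite{Samuel,CJD}.

\section{Self-duality equations}\label{sd}

The connection is determined by the $\Sigma^i$, so it is invariant. A time-dependent rotation of the $\theta^i$ removes its $dt$ component and leaves $A^i=A^i_\alpha(t)\sigma^\alpha$. Define the matrix $B=B(A)$ by
\be
B^{i\alpha}\epsilon_{\alpha\beta\gamma}=A^i_\alpha c^\alpha_{\ \beta\gamma}+\epsilon^{ijk}A^j_\beta A^k_\gamma .
\ee
With $\cof$ denoting the matrix of cofactors, (\ref{FS}) becomes
\be\label{sys}
\dot A=\kappa\,\theta,\qquad B(A)=\kappa\cof\theta .
\ee
Related first-order systems appear in \cite{CGLP,MPT}. For $\kappa=0$, Eqs.~(\ref{sys}) say that $A$ is a constant homomorphism, as in \cite{BEPS}. For $\kappa\neq0$, the second equation has an invertible solution $\theta$ exactly when $\kappa\det B>0$, and this solution is unique up to sign. We are left with
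\be\label{flow}
\dot A=\pm\sqrt{\kappa\det B}\;(B^{-1})^T .
\ee
The solutions are therefore the trajectories of (\ref{flow}) in the open set $\kappa\det B>0$. We now use constant rotations and changes of basis to simplify the data at one time $t_0$.

\paragraph{Types I--VII}
Rotate the frame so that $\theta^3(t_0)$ annihilates the abelian ideal, and take $\sigma^i=\theta^i(t_0)$. Let $\vec A_\alpha$ be the columns of $A(t_0)$. The $\sigma^1\wedge\sigma^2$ component of (\ref{FS}) is $\vec A_1\times\vec A_2=\kappa\,\vec e_3$, so $\vec A_1$ and $\vec A_2$ span the plane $\vec e_3^{\,\perp}$. The $\sigma^3\wedge\sigma^a$ components then show that $\vec A_3\times\vec A_1$ and $\vec A_3\times\vec A_2$ lie in this plane. This forces $\vec A_3\parallel\vec e_3$.

Thus $A(t_0)$ is block diagonal. The flow preserves this property, because $B(A)$ is block diagonal whenever $A$ is. After putting $M$ in canonical form we can write
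\be\label{block}
A^1+iA^2=U_a\sigma^a,\quad A^3=w\,\sigma^3,\qquad \theta^1+i\theta^2=\xi_a\sigma^a,\quad\theta^3=c\,\sigma^3,
\ee
with complex row vectors $U$ and $\xi$.

\paragraph{Types VIII and IX}
Take again $\sigma^i=\theta^i(t_0)$, so that $An+\cof A=\kappa\mathbf 1$ at $t_0$. Multiplying by $A^T$ gives $\kappa A^T=AnA^T+(\det A)\mathbf 1$, so $A$ is symmetric. Then $An$ is symmetric as well, which means that $A$ and $n$ commute. We diagonalize both by a rotation and rescale the $\sigma^i$ so that $n_i=\pm1$. The flow preserves diagonal matrices, and we recover the known fact that these metrics can be taken diagonal (see \cite{DT}). With $A^i=a_i\sigma^i$, $\theta^i=\theta_i\sigma^i$ and $(i,j,k)$ a cyclic permutation, the equations are
\be\label{diag}
\dot a_i=\kappa\,\theta_i,\qquad \kappa\,\theta_j\theta_k=B_i:=n_ia_i+a_ja_k .
\ee

\section{All local solutions}\label{loc}

\paragraph{Types I--VII}
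Put $[U]=\mathrm{Im}(\bar U_1U_2)$. Inserting (\ref{block}) in (\ref{sys}) gives
\be
\dot U=\kappa\xi,\qquad\dot w=\kappa c,\qquad U(M+iw)=i\kappa c\,\xi,\qquad[U]=\kappa[\xi].
\ee
Let a prime denote $d/ds$, where $ds=dt/c$. These equations are equivalent to
\be\label{Ueq}
U'=U(w-iM),\qquad w'=\kappa c^2,\qquad[U']=w'[U],
\ee
and the metric is
\be\label{gU}
\kappa\,g=w'\left(ds^2+(\sigma^3)^2\right)+\frac{|U'_a\sigma^a|^2}{w'} .
\ee
Write $w=-f'/f$ and $U=e^{-ihs}V/f$. The first equation in (\ref{Ueq}) becomes $V'=-iV(M-h)$, which has constant coefficients. Set $D=[V]$, which is non-zero along the solution. Since $[VM]=\delta\,[V]$, the last equation in (\ref{Ueq}) becomes
\be\label{ric}
w'=w^2+p\,w+\delta,\qquad p=D'/D .
\ee
This is the linear equation
\be\label{lin}
f''-p\,f'+\delta f=0 .
\ee
It remains to normalize $V$. In the case (\ref{Mcan}) one finds
\be
D'=\mu|V_2|^2-|V_1|^2,\qquad D''=-4\mu D .
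\ee
Hence $D$, extended to all real $s$, has a zero when $\mu=1$ or $\mu=0$. For $\mu=-1$ we have $V=c_-e^{-s}(1,i)+c_+e^{s}(1,-i)$ and $D=|c_-|^2e^{-2s}-|c_+|^2e^{2s}$, which has a zero unless $c_+c_-=0$.

\subparagraph{$D$ has no zero}
This occurs for types I and V, where $p=0$, and for type VII$_h$ with $c_+c_-=0$, where $p=\pm2$. In terms of $\tilde w=w+p/2$ we have $U'=(\tilde w-ih)U$ and $\tilde w'=\tilde w^2+h^2$. So $\kappa>0$, and in suitable coordinates
\be
\kappa\,g=\tilde w'\left(ds^2+dx_3^2+e^{2hx_3}(dx_1^2+dx_2^2)\right).
\ee
Here $\tilde w'=h^2/\cos^2hs$ if $h\neq0$, and $\tilde w'=1/s^2$ if $h=0$. This is $\RH$.

\subparagraph{$D$ has a zero}
Place the zero at $s=0$. A rotation by $\pi$ about the first axis reverses $s$, so we may assume that $s$ lies in the interval $J$ of table \ref{types}. A rotation about the third axis makes $V(0)=(v_1,v_2)$ real. Since $D\not\equiv0$, we have $D'(0)=\mu v_2^2-v_1^2\neq0$. The matrix $v_1+v_2M_0$ is therefore invertible. It commutes with $M$, and we use it as a change of basis to set $V(0)=(1,0)$. Then $V=(C,-iS)$ and
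\be\label{pp}
p=\frac{(SC)'}{SC},\qquad p'=-\frac1{(SC)^2}=-p^2-4\mu .
\ee
Equation (\ref{gU}) now reads
\be\label{solv}
\begin{split}
\kappa\,g={}&w'\left(ds^2+(\sigma^3)^2\right)\\
&+\frac{\left[(wC-\mu S)\,\sigma^1-hS\,\sigma^2\right]^2+\left[hC\,\sigma^1+(wS+C)\,\sigma^2\right]^2}{f^2\,w'} .
\end{split}
\ee
Conversely, every solution of (\ref{lin}) gives a self-dual Einstein metric on each subinterval of $J$ where $f\neq0$ and $\kappa w'>0$. For small $s$ the right-hand side of (\ref{ric}) takes both signs as $w$ varies, so both signs of $\Lambda$ occur. A constant factor in $f$ is absorbed by $\sigma^1$ and $\sigma^2$. For $\mu=1$ either end of $J$ could have served as the origin, so $f(s)$ and $f(\pi/2-s)$ give the same geometry. These metrics belong to the class of \cite{CP}, and (\ref{lin}) takes the place of the eigenvalue equation found there.

\paragraph{Types VIII and IX}
By (\ref{diag}) the trajectories are the curves
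\be\label{traj}
B_1\,da_1=B_2\,da_2=B_3\,da_3=:d\tau,
\ee
and along them
\be\label{gdiag}
\kappa\,g=\frac{d\tau^2}{B_1B_2B_3}+\sum_i\frac{B_jB_k}{B_i}\,(\sigma^i)^2 .
\ee
The product $B_1B_2B_3$ takes both signs, so again both signs of $\Lambda$ occur.

Put $e_i=n_ia_i^2$. Each $a_i$ is strictly monotonic, so we may work where $a_1a_2a_3\ne0$. If two of the $e_i$ coincide there, we may assume $n_1=n_2$ and $a_1=a_2$. This condition is preserved, the metric is biaxial, and (\ref{traj}) has the first integral $(e_3-e_1)/(a_3+n_1)^2$.

Otherwise consider the elliptic curve and the differential
\be\label{omega}
Y^2=(e_1-\lambda)(e_2-\lambda)(e_3-\lambda),\qquad\omega=\frac{\lambda+a_1a_2a_3}{\lambda}\,\frac{d\lambda}{Y} .
\ee
Differentiating at fixed $\lambda$ and using $a_iB_i=e_i+a_1a_2a_3$, we obtain
\be\label{domega}
\frac{\partial\omega}{\partial a_i}=-B_i\,\omega_i,\qquad\omega_i=\frac{d\lambda}{(e_i-\lambda)Y},\qquad\omega_1+\omega_2+\omega_3=d\Big(\frac2Y\Big).
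\ee
It follows that \emph{the periods of $\omega$ are constant along the flow}. This is an elementary counterpart of the constancy of monodromy on which Hitchin's solution rests \cite{Hitchin}.

The periods over two basic cycles suffice to integrate the system. The $\omega_i$ have no residues, so a combination $\sum m_i\omega_i$ with vanishing periods is exact. Its primitive can be taken odd in $Y$, with at most simple poles at $\lambda=e_i$ and no others. It is thus of the form $(c_0+c_1\lambda)/Y$. The $\omega_i$ vanish at $\lambda=\infty$ and $d(\lambda/Y)$ does not, so $c_1=0$ and $m_1=m_2=m_3$. By (\ref{domega}), the common kernel of the differentials of the two periods is therefore the direction (\ref{traj}). The general triaxial solution is (\ref{gdiag}) restricted to a level curve of the two periods.

\section{Complete solutions}\label{glob}

From now on $(\mathcal M,g)$ is complete and $\fg\not\cong\so(3)$. If $\Lambda>0$, then $\mathcal M$ is compact by Myers' theorem. Hence $\fg$ is a subalgebra of a compact Lie algebra, and must be abelian. But type I requires $\Lambda<0$. We may thus set $\Lambda=-3$, that is $\kappa=1$.

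\paragraph{The criterion}
Let $(t_-,t_+)$ be the largest interval around $t_0$ on which the $X_\alpha$ are independent along $\gamma$. Suppose that one endpoint is finite, and let $\mathfrak h\neq0$ be the subalgebra of $\fg$ vanishing at the corresponding point of $\gamma$. It acts on the normal space of the orbit, which has dimension $1+\dim\mathfrak h$ and contains $\dot\gamma$. The action is faithful. Indeed a non-zero $X\in\mathfrak h$ is a non-zero Jacobi field along $\gamma$, so $\nabla_{\dot\gamma}X\neq0$ where $X$ vanishes.

Now $\so(3)$ has no two-dimensional subalgebra, and every three-dimensional subalgebra of $\so(4)$ is isomorphic to $\so(3)$. So $\mathfrak h$ is spanned by a single field $X$. The operator $\mathrm{ad}\,X$ is skew for the norm $|Z|^2+|\nabla Z|^2$ on Killing fields, evaluated at the zero of $X$. We conclude that each end of $(t_-,t_+)$ is
\begin{itemize}
\item either at infinite distance,
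\item or a \emph{bolt}: the Gram matrix extends smoothly with rank two, and its kernel is spanned by a field $X$ such that $|X|$ has a simple zero and $\mathrm{ad}\,X$ has imaginary spectrum.
\end{itemize}
In particular $(t_-,t_+)$ is a maximal interval of existence for (\ref{flow}).

Conversely, suppose that each end of a trajectory is either infinite or closes smoothly on a bolt. Then the metric is complete, because closed regions of bounded $t$ are compact modulo $G3$. Finally, Einstein metrics are real analytic \cite[Theorem 5.26]{Besse}, and a local isometry between complete, simply connected analytic manifolds extends to a global one \cite[Ch.~VI, Sec.~6]{KN}. So the trajectory determines the universal cover of $\mathcal M$.

We call an end \emph{real-hyperbolic} if $\varrho^2g$ extends to a smooth metric up to a boundary with defining function $\varrho=\varrho(t)$. We call it \emph{complex-hyperbolic} if, as the distance $t$ tends to infinity, the structure equations of an invariant orthonormal coframe tend to those of $\CH$ foliated by expanding horospheres:
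\be\label{CHend}
d\theta^1=\sqrt2\,\left(dt\wedge\theta^1-\theta^2\wedge\theta^3\right),\qquad d\theta^{2,3}=\tfrac1{\sqrt2}\,dt\wedge\theta^{2,3} .
\ee

\paragraph{Types I--VII}
We need only examine (\ref{solv}). A maximal trajectory is a maximal interval $(s_-,s_+)\subset J$ on which $f\neq0$ and $w'>0$, and the distance is $\int\sqrt{w'}\,ds$. Equation (\ref{lin}) has a regular singular point at $s=0$, with exponents $0$ and $2$. For $\mu=1$ the point $\pi/2$ is equivalent to $0$. An endpoint with finite $s$ is therefore of one of four kinds.
\begin{itemize}
\item[(a)] \emph{A zero $s_*\in J$ of $f$.} Then $w'\sim(s-s_*)^{-2}$ and $f^2g$ extends to a smooth metric. The end is infinite and real-hyperbolic.
\item[(b)] \emph{The point $0$, with $f(0)=0$.} Then $f$ is a multiple of the even solution $f_0=s^2+O(s^4)$, and $w=-2/s+O(s)$. To leading order (\ref{solv}) is
\[
\frac{2\left(ds^2+(\sigma^3)^2\right)}{s^2}+\frac{2(\sigma^1)^2}{s^4}+\frac{(\sigma^2-h\sigma^1)^2}{2s^2}.
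\]
The end is infinite and complex-hyperbolic.
\item[(c)] \emph{A zero of $w'$ in $J$.} The distance is finite. The numerator in (\ref{solv}) does not vanish, because $C(wS+C)-S(wC-\mu S)=1$. So the Gram matrix is unbounded, and this end is excluded.
\item[(d)] \emph{The point $0$, with $f(0)\ne0$.} Then $f\propto1-\frac\delta2s^2\log s+O(s^2)$ and $w'=\delta\log s+O(1)$. The distance is finite. If $\delta\neq0$ the Gram matrix is unbounded, and this end is excluded.
\end{itemize}
For $\delta\neq0$, a solution is thus complete only if each finite endpoint $s_\pm$ is a zero of $f$ in the closed interval $\bar J$.

When $\delta>0$, the condition $w'>0$ holds automatically between consecutive zeros of $f$. To see this, note that at a zero of $w'$ Eq.~(\ref{ric}) gives $pw=-w^2-\delta<0$ and $w''=p'w$. Since $p'<0$, we get
\be\label{cross}
p\,w''>0\qquad\text{wherever }w'=0 .
\ee
So $w'$ crosses zero downwards only where $p<0$, and upwards only where $p>0$. As $p$ decreases, a downward crossing is never followed by an upward one. But $w'\to+\infty$ at each zero of $f$, so $w'$ cannot vanish between two of them.

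We shall also use the normal form of (\ref{lin}):
\be\label{liou}
f=\sqrt{SC}\,\phi,\qquad\phi''+\Big(h^2-\frac3{4(SC)^2}\Big)\phi=0 .
\ee

\subparagraph{Types IV and VII$_{h>0}$}
Here $\delta>0$, and by (\ref{liou}) every solution has arbitrarily large zeros. For each $s_-\ge0$ there is one solution, up to a factor, that vanishes at $s_-$. Let $s_+$ be its next zero. These intervals give complete metrics, and no others do.

\subparagraph{Type VII$_0$}
Here $\delta=1$, so $s_-\ge0$ must be a zero of $f$. Take $\phi>0$ just after $s_-$. By (\ref{liou}) $\phi$ is convex, so it has no further zero. The coefficient in (\ref{liou}) decays exponentially, so $\phi'$ has a finite positive limit. Since $p>0$, Eq.~(\ref{cross}) gives $w'>0$ on all of $(s_-,\infty)$. Finally
\be
w'=\Big(\frac{\phi'}{\phi}\Big)^2-\frac1{\sinh^22s}\sim\frac1{s^2}\qquad(s\to\infty).
\ee
The second end is therefore infinite, and every $s_-\ge0$ gives a complete metric. At this end (\ref{solv}) is asymptotic to $(ds^2+\text{flat})/s^2$, a real-hyperbolic cusp.

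\subparagraph{Type VI$_{h\neq1}$}
Now $\delta=h^2-1\neq0$, and $f$ must have two zeros in $[0,\pi/2]$. The function $\hat f=\sin^22s$ solves (\ref{lin}) for $h=3$. Hence
\be
\mathcal W=\frac{f'\hat f-f\hat f'}{SC}\qquad\text{satisfies}\qquad\mathcal W'=(9-h^2)\,\frac{f\hat f}{SC} .
\ee
If $f>0$ between its zeros $s_\pm$, then $\mathcal W(s_-)\ge0\ge\mathcal W(s_+)$. Both are equalities only if $(s_-,s_+)=J$. So there is no complete solution for $h<3$, and $\hat f$ gives the only one for $h=3$. That solution must be $\CH$, because the Iwasawa group of $\CH$ has a subgroup for which the eigenvalues $h\pm1$ of $M$ are in the ratio $2:1$.

Let $h>3$. If $f_0$ were positive on $J$, then $\mathcal W$ would decrease strictly from $0$ to $8f_0(\pi/2)\ge0$, which is absurd. So $f_0$ has a first zero $s_h\in J$, and $f_0(\pi/2-s)$ has the consecutive zeros $\pi/2-s_h$ and $\pi/2$. The zeros of independent solutions of (\ref{lin}) interlace, endpoints included, because their Wronskian divided by $SC$ is a non-zero constant. Hence the solution vanishing at $s_-$ has a later zero in $\bar J$ exactly when
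\be
0\le s_-\le\pi/2-s_h .
\ee
Since $\delta>0$, these values give the complete metrics.

\subparagraph{Type II}
Here $f=s^2-b$, and (\ref{solv}) is
\be\label{II}
g=\frac2{(s^2-b)^2}\left[(s^2+b)\left(ds^2+\tfrac14(\sigma^2)^2+(\sigma^3)^2\right)+\frac{s^2}{s^2+b}\,(\sigma^1)^2\right].
\ee
For $b<0$ there is an end of kind (c). For $b=0$ we have $\CH$. For $b>0$, a rescaling of $s$ and of the $\sigma^\alpha$ sets $b=1$, and there are two intervals. On $(1,\infty)$ both ends are infinite; this is the one-loop deformed universal hypermultiplet \cite{CS}. On $(0,1)$ we write $\sigma^1=d\psi+x_3\,dx_2$. The coefficients are even in $s$, and the metric closes smoothly at $s=0$ when $\psi$ has period $2\pi$.

\subparagraph{Type III}
Here $f=\cos\vartheta-b$ with $\vartheta=2s$, and $w'=4(1-b\cos\vartheta)/f^2$. For $|b|>1$ there is an end of kind (c). Otherwise the reflection of $J$ lets us assume $-1\le b<1$ and $0<\vartheta<\arccos b$. Put $\varpi=\frac12(\sigma^1+\sigma^2)$ and $\sigma^1-\sigma^2=2(1-b)\,d\psi$. Then $g_H=4(\sigma^3)^2+\varpi^2$ is the hyperbolic plane, with area form $d\varpi$, and
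\be\label{III}
g=\frac1{(\cos\vartheta-b)^2}\left[(1-b\cos\vartheta)\left(d\vartheta^2+g_H\right)+\frac{\sin^2\vartheta\,\left((1-b)\,d\psi+b\,\varpi\right)^2}{1-b\cos\vartheta}\right].
\ee
This closes smoothly at $\vartheta=0$ when $\psi$ has period $2\pi$, and it is complete. It is $\RH$ for $b=0$ and $\CH$ for $b=-1$.

\subparagraph{Curvature}
The plane dual to $dt\wedge\theta^3$ is parallel along $\gamma$. By (\ref{ric}) and (\ref{pp}), its sectional curvature is
\be\label{sec}
-\frac{\ddot c}c=-\frac{(\log w')''}{2w'}=-1+\frac{p'}{2w'^3}\left[p\,w^3-(2\delta+4\mu)\,w^2-\delta\,p\,w-2\delta^2\right].
\ee
In a symmetric space this would be constant. At an end of kind (a) it tends to $-1$. The bracket behaves there as $pw^3$ if $p(s_*)\ne0$, and as $2\delta w^2$ if $p(s_*)=0$ and $\delta\neq0$. So no metric (\ref{solv}) with such an end is symmetric, except (\ref{III}) with $b=0$. For type VII$_0$ with $s_-=0$, the curvature (\ref{sec}) tends to $-1/2$ at one end and to $-1$ at the other, so this metric is not symmetric either.

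\paragraph{Type VIII}
Write $(a_1,a_2,a_3)=(x,y,z)$. By changing signs of the $\sigma^i$ we arrange $\theta_i>0$ and $n=\varepsilon(-1,-1,1)$, with $\varepsilon=\pm1$. Then $x$, $y$ and $z$ increase, and
\be\label{VIII}
\theta_2\theta_3=B_1=yz-\varepsilon x,\quad\theta_1\theta_3=B_2=xz-\varepsilon y,\quad\theta_1\theta_2=B_3=xy+\varepsilon z
\ee
are all positive. In terms of $u=x+y$ and $v=x-y$, the first two equations are
\be\label{uv}
\theta_3\,\dot u=(z-\varepsilon)\,u,\qquad\theta_3\,\dot v=(z+\varepsilon)\,v .
\ee
If $v\equiv0$ the metric is biaxial. Its fourth Killing field and a two-dimensional subalgebra of $\mathfrak{sl}(2,\R)$ span a type III algebra with the same orbits, so the complete metrics are among (\ref{III}). Conversely, the Killing fields of $g_H$ lift to (\ref{III}), and their orbits are three-dimensional exactly when $b\ne0$. In the remaining, triaxial, case $v$ never vanishes.

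By (\ref{uv}) we have $(z-\varepsilon)u>0$. Using the symmetry $(t,a_i,\varepsilon)\mapsto(-t,-a_i,-\varepsilon)$ and the exchange of $x$ and $y$, we assume
\be
u>0,\qquad z>\varepsilon,\qquad v>0 .
\ee
Then $x>0$, and also $y>0$. Indeed, suppose $y\le0$. For $\varepsilon=1$ this gives $B_1<0$. For $\varepsilon=-1$, $B_2>0$ gives $z>0$ and then $B_3<0$. So $x$, $y$ and $z$ are bounded below, and have finite limits as $t\to t_-$.

\subparagraph{The initial end is a bolt}
Suppose $t_-=-\infty$. The $\theta_i$ are integrable there and $\theta_j+\theta_k\ge2\sqrt{B_i}$, so all $B_i$ tend to zero. For $\varepsilon=1$ this contradicts $B_3>1$. For $\varepsilon=-1$ the limit point has $z=xy\ge0$ and $(z+1)u=0$, so it is the origin. Then $z>0$ throughout, and $\theta_3^2=B_1B_2/B_3>1$. This contradicts integrability.

So the initial end is a bolt, which we place at $t=0$. The vanishing field is $X_3$, since $\mathrm{ad}\,X_1$ and $\mathrm{ad}\,X_2$ have non-zero real eigenvalues. The $\theta_i$ and $a_i$ are smooth up to $t=0$. There $\theta_3$ has a simple zero and $\theta_1,\theta_2>0$, so $z=z_0+O(t^2)$. By (\ref{uv}), $(z-\varepsilon)u$ has a simple zero. Hence $z_0>\varepsilon$, $u$ has a simple zero, and $x=y=0$ at the bolt. Moreover $\varepsilon z_0=B_3(0)>0$. Dividing the two equations (\ref{uv}) gives
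\be
v\sim\text{const}\cdot u^{(z_0+\varepsilon)/(z_0-\varepsilon)},
\ee
with a positive constant. For $\varepsilon=-1$ we have $-1<z_0<0$ and the exponent is negative, which is impossible. So $\varepsilon=1$. Since $v$ is smooth, the exponent is an integer $N+1\ge2$. We obtain two invariants, $N$ and $q$:
\be\label{Nq}
z_0=1+\frac2N,\qquad q=\lim_{t\to0}\frac{(4z_0)^N\,v}{u^{N+1}}>0 .
\ee

\subparagraph{Existence near the bolt}
Take $u$ as the variable. The system (\ref{VIII}) is equivalent to
\be\label{usys}
\frac{dv}{du}=\rho:=\frac{z+1}{z-1}\,\frac vu,\qquad\frac{dz}{du}=\frac{(z-1)\,u}{\dot u^2},\qquad\dot u^2=\frac{4z+u^2-v^2}{1-\rho^2} .
\ee
Put $r=u^2$, $z=z_0+rZ$ and $v=u^{N+1}W$. Then $\Phi=(z-1)/(2\dot u^2)$ is an analytic function of $(r,rZ,rW^2)$ near the origin. Equations (\ref{Nq}) and (\ref{usys}) become
\be
Z(r)=\frac1r\int_0^r\Phi\,dr,\qquad W(r)=\frac q{(4z_0)^N}-\frac N2\int_0^r\frac{WZ}{z-1}\,dr .
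\ee
On bounded sets of functions on $|r|\le r_0$, the right-hand sides are within $O(r_0)$ of constants and have Lipschitz constant $O(r_0)$ in the supremum norm. For small $r_0$ they define a contraction, both on bounded continuous functions of $r>0$ and on bounded holomorphic functions of $r$. So each pair $(N,q)$ determines exactly one solution, and it is analytic in $u^2$. We call its maximal extension $g_{N,q}$:
\be\label{gNq}
\begin{split}
g_{N,q}={}&\frac{du^2+(z-1)^2u^2(\sigma^3)^2}{\dot u^2}\\
&+\frac{\dot u^2}4\left[(1+\rho^2)\,|\sigma^1+i\sigma^2|^2+2\rho\,\mathrm{Re}\,(\sigma^1+i\sigma^2)^2\right].
\end{split}
\ee
To check smoothness at $u=0$, let $e$ be a $(1,0)$-form on the hyperbolic plane with $|e|^2=g_H$, and define the real form $\varpi$ by $de=-i\varpi\wedge e$. Then $\sigma^1+i\sigma^2=e^{-i\psi}e$ and $\sigma^3=d\psi+\varpi$. Give $\psi$ the period $N\pi$ and introduce the complex coordinate $\eta=u\,e^{-2i\psi/N}$. With $\mathcal D\eta=d\eta-\frac{2i}N\varpi\,\eta$ we have
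\be\label{eta}
\begin{gathered}
du^2+(z_0-1)^2u^2(\sigma^3)^2=|\mathcal D\eta|^2,\qquad u^2\sigma^3=-\tfrac N2\,\mathrm{Im}(\bar\eta\,\mathcal D\eta),\\
u^N(\sigma^1+i\sigma^2)^2=\eta^Ne^2 .
\end{gathered}
\ee
The functions $\dot u^2$, $z$, $(z-z_0)/u^2$ and $\rho/u^N$ are analytic in $|\eta|^2$. Hence $g_{N,q}$ is smooth and positive definite across $\eta=0$.

\subparagraph{The conserved period}
To follow $g_{N,q}$ away from the bolt we use the period of (\ref{omega}) around the cut $\lambda\le-x^2$. With $\lambda=-\nu^2$ and $R=\sqrt{(\nu^2-x^2)(\nu^2-y^2)}$, it is a constant multiple of
\be\label{P}
P=\int_x^\infty\frac{(xyz-\nu^2)\,d\nu}{\nu R\sqrt{\nu^2+z^2}}=P_1-P_2 .
\ee
Here $P_1$ and $P_2$ are the positive contributions of $xyz$ and $\nu^2$. We need the integrals
\be\label{ints}
xy\int_x^\infty\frac{d\nu}{\nu R}=\frac12\log\frac uv,\qquad\int_x^\infty\frac{d\nu}R=\frac Kx,
\ee
where $K$ is the complete elliptic integral of the first kind with modulus $y/x$.

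We evaluate $P$ in the limit $u\to0$, where $K=O(|\log u|)$. Since $0\le1-z/\sqrt{\nu^2+z^2}\le\nu$, Eqs.~(\ref{ints}) give
\be
\Big|P_1-\frac12\log\frac uv\Big|\le yK\to0 .
\ee
In $P_2$ we substitute $\nu^2=x^2+m^2$ and integrate by parts:
\be
P_2=-\frac{\log(uv)}{2\sqrt{x^2+z^2}}+\int_0^\infty\frac{m\,\log\left(m+\sqrt{m^2+uv}\right)}{(m^2+x^2+z^2)^{3/2}}\,dm .
\ee
By dominated convergence the last integral tends to
\[
\int_0^\infty\frac{m\log2m}{(m^2+z_0^2)^{3/2}}\,dm=\frac{\log4z_0}{z_0}.
\]
Using $\sqrt{x^2+z^2}=z_0+O(u^2)$ and $1/z_0=N/(N+2)$, we find
\be\label{Pq}
P=\lim_{u\to0}\left[\frac12\log\frac uv+\frac{\log(uv)}{2z_0}-\frac{\log4z_0}{z_0}\right]=-\frac{\log q}{N+2} .
\ee

\subparagraph{Completeness}
Introduce $\alpha_i=a_i/(a_ja_k)$, $\beta_i=1+n_i\alpha_i$ and $L_i=\dot a_i/a_i$. The equations become
\be\label{alpha}
L_i^2=\frac{\beta_j\beta_k}{\beta_i},\qquad\dot\alpha_i=\alpha_i\,(L_i-L_j-L_k).
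\ee
Since $x>y>0$ we have $0<\beta_1<\beta_2<1<\beta_3$. It follows that
\be
L_1>L_2>L_3,\qquad L_3<1,\qquad L_2^2<\beta_3,\qquad L_1+L_2\ge2\sqrt{\beta_3}>2 .
\ee
So $y/x$, $z/x$ and $K$ decrease, and $\dot\alpha_3<-\alpha_3$. In particular $L_2$ and $L_3$ are bounded away from the bolt. Hence $y$, $z$ and $x<yz$ remain bounded on bounded time intervals.

Suppose $t_+<\infty$. The trajectory then converges to a point where $B_1B_2B_3=0$. The positive quantities $B_3$ and $B_2-B_1=(z+1)v$ increase, so only $B_1$ vanishes there. Then $\theta_1^2=B_2B_3/B_1$ diverges, and this end is not a bolt. At the limit point $xyz=x^2$, so the integrand of (\ref{P}) is negative and $P<0$.

Suppose $t_+=\infty$. Since $\dot u\ge2\sqrt{B_3}>2$, we have $x\to\infty$. Then $P_2\le K/x\to0$, and $P\ge0$.

Comparing with (\ref{Pq}), we conclude that \emph{$g_{N,q}$ is complete if $q\le1$, and is not part of any complete solution if $q>1$}. This finishes the proof of the list given in the introduction.

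\subparagraph{Behaviour at infinity}
Let $q<1$. Then $0<P<P_1\le K/(\alpha_1x)$, so $\alpha_1\to0$. Also $\alpha_2<\alpha_1$ and $\alpha_3\to0$. Near the origin (\ref{alpha}) is an analytic system with linear part $\dot\alpha_i=-\alpha_i$. By Poincar\'e's linearization theorem the $\alpha_i$ are analytic functions of $e^{-t}$. So are the $e^{-t}a_i$ and $e^{-t}\theta_i$, which have the same positive limits $c_i$. The end is real-hyperbolic, with boundary metric $\sum c_i^2(\sigma^i)^2$ and $c_1>c_2$.

The second period restricts this boundary metric. It is a constant multiple of
\[
\int_y^x\frac{(xyz-\nu^2)\,d\nu}{\nu\sqrt{(x^2-\nu^2)(\nu^2-y^2)(\nu^2+z^2)}},
\]
which tends to $\frac\pi2(1-1/z_0)$ at the bolt. The term in $\nu^2$ contributes at most $\pi/(2z)$ in absolute value, so the limit $t\to\infty$ gives the quantization condition
\be\label{quant}
c_1c_2c_3\int_{c_2}^{c_1}\frac{d\nu}{\nu\sqrt{(c_1^2-\nu^2)(\nu^2-c_2^2)(\nu^2+c_3^2)}}=\frac\pi{N+2} .
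\ee

Let $q=1$. With $\nu=xm$, the equality $P_1=P_2$ reads
\be\label{a1}
\alpha_1\int_1^\infty\frac{m\,dm}\Delta=\int_1^\infty\frac{dm}{m\Delta},\qquad\Delta^2=(m^2-1)\Big(m^2-\frac{y^2}{x^2}\Big)\Big(m^2+\frac{z^2}{x^2}\Big).
\ee
The decreasing ratios $y/x$ and $z/x$ converge, so $\alpha_1$ has a limit in $(0,1)$. Then $\beta_2-\beta_1=\alpha_1(1-y^2/x^2)$ has a positive limit, and so do $L_1-L_2$ and $L_1-L_3$. Both ratios therefore tend to zero. The two integrals in (\ref{a1}) tend to $\pi/2$ and $\pi/4$, so that
\[
\alpha\to\left(\tfrac12,0,0\right),\qquad L\to\left(\sqrt2,\tfrac1{\sqrt2},\tfrac1{\sqrt2}\right).
\]
The structure functions are $\dot\theta_i/\theta_i=L_i+\dot L_i/L_i$ and $n_i\theta_i/(\theta_j\theta_k)=n_i\alpha_iL_i/\beta_i$. They tend to those of (\ref{CHend}), and the end is complex-hyperbolic.

For example,
\be
x=\sinh(\sqrt2\,t),\qquad y=2\sinh(t/\sqrt2),\qquad z=2\cosh(t/\sqrt2)
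\ee
solves (\ref{VIII}). It describes $\CH$ foliated by tubes around a totally real hyperbolic plane. Equation (\ref{Nq}) gives $N=2$ and $q=1$, which is an independent check of the threshold.

No other complete $g_{N,q}$ is symmetric. By its asymptotics it would have to be $\RH$ or $\CH$. The subalgebras $\mathfrak{sl}(2,\R)$ of $\so(4,1)$ have two-dimensional orbits. Those of $\mathfrak{su}(2,1)$ are conjugate to $\mathfrak{su}(1,1)$, whose orbits are biaxial, or to $\so(2,1)$, which gives the example above.

\section{Conclusion}

The vacuum classification of \cite{BEPS} extends to non-zero cosmological constant, and the equations remain of first order. The homomorphisms $\fg\to\so(3)$ are replaced by the trajectories of (\ref{flow}). The obstruction that rules out the non-unimodular types other than III disappears. A negative cosmological constant yields complete solutions for every type except VI$_h$ with $0\le h<3$, $h\neq1$. A positive one yields none outside type IX.\\

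The type VIII solutions also give examples with compact boundary. By (\ref{eta}), $g_{N,q}$ is built from a hyperbolic metric, a line bundle $\mathcal L$ with fibre coordinate $\eta$, and an identification of $\mathcal L^N$ with the square of the canonical bundle. Over a closed hyperbolic surface of Euler characteristic $\chi$, such a bundle exists whenever $N$ divides $2\chi$. For $q<1$ its total space is then a conformally compact self-dual Einstein manifold. The integer $N$ is reminiscent of the one that labels Hitchin's positive orbifold metrics \cite{Hitchin96}, although here the metrics are smooth for every $N$.\\

We have classified universal covers only, and have not tried to list all their quotients. Positivity of the metric was used in Sec.~\ref{sd} and throughout Sec.~\ref{glob}. In signature $(2,2)$ further normal forms occur \cite{DT}, and that case needs a separate analysis.

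\appendix
\section*{Appendix: the complete metrics}

We collect the complete, simply connected solutions of types I--VIII, with $\Lambda=-3$. All are diffeomorphic to $\R^4$. Below, $\mathcal P_\ell$ denotes a real solution of Legendre's equation of degree $\ell$. For $\mu=\pm1$ the variable $\zeta=C(2s)$ turns (\ref{lin}) into $4\mu(1-\zeta^2)f_{\zeta\zeta}+\delta f=0$. For $\delta\ne0$ its general solution is
\be\label{leg}
f=(1-\zeta^2)\,\frac{d\mathcal P_\ell}{d\zeta},\qquad4\ell(\ell+1)=\mu\delta .
\ee

\paragraph{Bianchi I and V}
Only $\RH$.

\paragraph{Bianchi II}
Equation (\ref{II}). It is $\CH$ for $b=0$. For $b=1$ it has a real-hyperbolic end, together with a bolt if $s<1$ or a complex-hyperbolic cusp if $s>1$.

\paragraph{Bianchi III}
Equation (\ref{III}) with $-1\le b<1$ and $0\le\vartheta<\arccos b$. There is one bolt. The end is real-hyperbolic, except for $b=-1$, which is $\CH$.

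\paragraph{Bianchi IV}
Equation (\ref{solv}) with $f=s\,\mathcal Z_1(s)$, where $\mathcal Z_1$ is a real solution of Bessel's equation of order one. The variable $s$ runs between consecutive zeros $s_-\ge0$ and $s_+$ of $f$. Both ends are real-hyperbolic if $s_->0$. One is complex-hyperbolic if $s_-=0$.

\paragraph{Bianchi VI$_{h\neq1}$}
None for $h<3$, and $\CH$ for $h=3$. For $h>3$, Eqs.~(\ref{solv}) and (\ref{leg}) with $\ell=(h-1)/2$, between consecutive zeros of $f$, where $0\le s_-\le\pi/2-s_h$. Intervals exchanged by $s\mapsto\pi/2-s$ give the same metric. An end at $0$ or $\pi/2$ is complex-hyperbolic, and any other is real-hyperbolic.

\paragraph{Bianchi VII$_h$}
Either $\RH$, or Eqs.~(\ref{solv}) and (\ref{leg}) with $\ell=(ih-1)/2$ and $f(s_-)=0$ for some $s_-\ge0$. The end at $s_-$ is complex-hyperbolic if $s_-=0$ and real-hyperbolic otherwise. For $h>0$ the other end is real-hyperbolic and lies at the next zero of $f$. For $h=0$ it is a real-hyperbolic cusp at $s=\infty$.

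\paragraph{Bianchi VIII}
The type III metrics with $b\neq0$, and the metrics (\ref{gNq}) with $N\ge1$ and $0<q\le1$. The latter have one bolt and one end. The end is real-hyperbolic for $q<1$, with boundary metric subject to (\ref{quant}), and complex-hyperbolic for $q=1$.

\end{document}
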